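\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand\SSCT{\operatorname{SSCT}}
\newcommand\SYT{\operatorname{SYT}}
\newcommand\LHT{\operatorname{LHT}}
\newcommand\lm{{\lambda/\mu}}
\renewcommand\vec[1]{\mathbf{#1}}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}

\title{A short proof of the Corteel--Kim identity for lecture hall tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel and Kim showed that lecture hall tableaux describe what happens to the generating function for semistandard content tableaux when all its variables are shifted by the same amount. They proved this with non-intersecting lattice paths, and again with a jeu de taquin bijection. We give a short self-contained proof that needs neither. A count of the two ends of each row of a horizontal strip makes the derivative of the generating function telescope, and the identity follows from Taylor's formula.
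\end{abstract}

\maketitle

\section{Introduction}

Lecture hall tableaux arose in the work of Corteel and Kim \cite{LHT} on multivariate little $q$-Jacobi polynomials. In a second paper \cite{CK} they counted the tableaux with bounded entries and showed that the answer is a special case of an identity between two generating functions. Large random bounded lecture hall tableaux have since been studied in \cite{CKN,KLP}, and the analysis in \cite{KLP} starts from this identity. The purpose of this note is to prove the identity directly from the definitions.

We use the notation of \cite{CK}. A partition $\lambda$ with $\ell(\lambda)$ parts is regarded as the set of cells $(i,j)$ with $1\le i\le\ell(\lambda)$ and $1\le j\le\lambda_i$, in matrix coordinates. The \emph{content} of a cell is $c(i,j)=j-i$. For $\mu\subset\lambda$, a \emph{tableau} of shape $\lm$ assigns a nonnegative integer to each cell of $\lambda$ outside $\mu$. Its weight in the variables $\vec x=(x_0,x_1,\dots)$ is $\vec x^T=\prod_{u\in\lm}x_{T(u)}$.

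Let $n\ge\ell(\lambda)$, so that
\[
d(u)=n+c(u)
\]
is positive for every cell $u\in\lambda$. A tableau $T$ is an \emph{$n$-lecture hall tableau} if the ratios $T(u)/d(u)$ decrease weakly along rows and strictly down columns. In this case $\flr T$ denotes the tableau with entries $\flr{T(u)/d(u)}$. A tableau $T$ is a \emph{semistandard $n$-content tableau} if its entries decrease weakly along rows and strictly down columns, and $T(u)<d(u)$ for all $u$. Writing $\LHT_n(\lm)$ and $\SSCT_n(\lm)$ for these two sets of tableaux, put
\[
L^n_\lm(\vec x)=\sum_{T\in\LHT_n(\lm)}\vec x^{\flr T},\qquad
S^n_\lm(\vec y)=\sum_{T\in\SSCT_n(\lm)}\vec y^{T}.
\]
We abbreviate $|\vec x|=x_0+x_1+\cdots$ and $t+\vec y=(t+y_0,t+y_1,\dots)$. The main theorem of \cite{CK} reads as follows.

\begin{thm}[{\cite[Theorem~1.6]{CK}}]\label{thm:main}
If $\mu\subset\lambda$ and $\ell(\lambda)\le n$, then
\[
S^n_\lm(|\vec x|+\vec y)=\sum_{\mu\subset\nu\subset\lambda}L^n_{\lambda/\nu}(\vec x)\,S^n_{\nu/\mu}(\vec y)
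\]
as formal power series in $\vec x=(x_0,x_1,\dots)$ and $\vec y=(y_0,y_1,\dots)$.
\end{thm}

For $\mu=\emptyset$ the left side is the Schur polynomial $s_\lambda(|\vec x|+y_0,\dots,|\vec x|+y_{n-1})$, whose Schur expansion goes back to Lascoux \cite{Lascoux}. Our proof also yields the enumeration of bounded lecture hall tableaux in terms of the set $\SYT(\lm)$ of standard Young tableaux.

\begin{cor}[{\cite[Corollary~1.3]{CK}}]\label{cor:count}
If $\mu\subset\lambda$ and $\ell(\lambda)\le n$, then the number of $T\in\LHT_n(\lm)$ such that all entries of $\flr T$ are less than $m$ is
\[
m^{|\lm|}\,\frac{|\SYT(\lm)|}{|\lm|!}\prod_{u\in\lm}(n+c(u)).
\]
\end{cor}

The only earlier proofs of Theorem~\ref{thm:main} that we know of are the two in \cite{CK}. The first encodes both sides by non-intersecting paths, applies the Lindstr\"om--Gessel--Viennot lemma to each, and matches the two determinants by means of two identities for one-row shapes. The second constructs two sorting algorithms from Krattenthaler's modified jeu de taquin and shows that they are mutually inverse.

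Our proof uses no paths, determinants or sorting algorithms, and quotes no result about tableaux. Once the definitions are written in matrix form, its only combinatorial step is Lemma~\ref{lem:key}, which concerns skew shapes without any filling.

The idea of applying $\nabla=\sum_r\partial/\partial y_r$ is borrowed from the proof of Macdonald's reduced word identity by Hamaker, Pechenik, Speyer, and Weigandt \cite{HPSW}. The product and exponential forms of the generating function follow Fomin and Stanley \cite{FS}. The closest relative of Lemma~\ref{lem:key} is a formula for $\nabla s_\lm$ due to Grinberg, Korniichuk, Molokanov, and Khomych \cite{GKMK}. What we add is the reduction of Theorem~\ref{thm:main} to a derivative formula, and a proof of that formula by telescoping, where \cite{HPSW} uses divided differences and \cite{GKMK} uses determinants.

In Section~\ref{sec:matrices} we write the two generating functions as products of matrices. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:count}. Section~\ref{sec:final} describes the relation to earlier work in more detail.

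\section{Transfer matrices}\label{sec:matrices}

In this section we cut each kind of tableau into layers. Fix $\lambda$ and $n\ge\ell(\lambda)$, and choose $N\ge1$ with $d(u)\le N$ for all $u\in\lambda$.

All matrices below have rows and columns indexed by the partitions contained in $\lambda$, and their $(\alpha,\beta)$-entry is zero unless $\beta\subset\alpha$. Let $S(\vec y)$ and $L(\vec x)$ be the matrices with entries $S^n_{\alpha/\beta}(\vec y)$ and $L^n_{\alpha/\beta}(\vec x)$. Then Theorem~\ref{thm:main} is the $(\lambda,\mu)$-entry of
\begin{equation}\label{eq:goal}
S(|\vec x|+\vec y)=L(\vec x)S(\vec y).
\end{equation}
A \emph{horizontal strip} is a skew shape, possibly empty, with at most one cell in each column.

\begin{defn}\label{def:HD}
For $r\ge0$, the matrices $H_r$ and $D_r$ have the entries
\begin{align*}
H_r(\alpha,\beta)&=y_r^{|\alpha/\beta|} &&\text{if $\alpha/\beta$ is a horizontal strip and $d(u)>r$ for all $u\in\alpha/\beta$},\\
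D_r(\alpha,\beta)&=d(u)-r &&\text{if $\alpha/\beta$ is a single cell $u$ and $d(u)>r$},
\end{align*}
and all their other entries are zero. Note that $D_N=0$.
\end{defn}

A tableau of shape $\alpha/\beta$ with entries less than $m$ and with weakly decreasing rows and columns is the same thing as a chain of partitions
\begin{equation}\label{eq:chain}
\alpha=\nu^0\supset\nu^1\supset\dots\supset\nu^m=\beta,
\end{equation}
where the layer $\nu^r/\nu^{r+1}$ consists of the cells with entry $r$. The tableau lies in $\SSCT_n(\alpha/\beta)$ exactly when, for each $r$, this layer is a horizontal strip on which $d>r$. Taking $m=N$, we get
\begin{equation}\label{eq:S}
S(\vec y)=H_0H_1\cdots H_{N-1}.
\end{equation}

The layers of a lecture hall tableau are themselves content tableaux, as was observed in \cite[Section~4]{CK}. Write $t\vec 1=(t,t,\dots)$.

\begin{lem}\label{lem:L}
If $\vec x=(x_0,\dots,x_{m-1},0,0,\dots)$, then
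\[
L(\vec x)=S(x_0\vec 1)S(x_1\vec 1)\cdots S(x_{m-1}\vec 1).
\]
\end{lem}

\begin{proof}
Given a tableau $T$ of shape $\alpha/\beta$, write $T(u)=Q(u)d(u)+R(u)$ with $0\le R(u)<d(u)$. Two ratios $T(u)/d(u)$ are compared first by their integer parts $Q(u)$ and then by their fractional parts $R(u)/d(u)$. For integers $a,b,k$ with $0\le a<k$, we have
\[
\frac ak\ge\frac b{k+1}\iff a+\frac ak\ge b\iff a\ge b,
\qquad\text{and hence}\qquad
\frac b{k+1}>\frac ak\iff b>a.
\]
Now $d$ increases by $1$ with each step to the right and decreases by $1$ with each step down. So $T$ is an $n$-lecture hall tableau if and only if $Q$ has weakly decreasing rows and columns and $R$ is a semistandard $n$-content tableau on each layer of $Q$. Therefore the tableaux for which $Q=\flr T$ is given by the chain \eqref{eq:chain} have total weight $\prod_{r=0}^{m-1}S^n_{\nu^r/\nu^{r+1}}(x_r\vec 1)$. Summing over all chains proves the lemma.
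\end{proof}

\section{Proof of Theorem~\ref{thm:main} using a commutation relation}\label{sec:proof}

In this section we differentiate the product \eqref{eq:S} one factor at a time. A cell of a skew shape $\theta=\alpha/\beta$ is a \emph{southeast corner} if it has no neighbor in $\theta$ to its right or below it, and a \emph{northwest corner} if it has none to its left or above it. These are, respectively, the cells of $\theta$ whose removal from $\alpha$ and whose addition to $\beta$ gives a partition.

\begin{lem}\label{lem:key}
For all $r\ge0$, we have
\[
\frac{\partial H_r}{\partial y_r}=D_rH_r-H_rD_{r+1}.
\]
\end{lem}

\begin{proof}
We compare the $(\alpha,\beta)$-entries. All three terms vanish unless $\theta=\alpha/\beta$ is a nonempty skew shape on which $d>r$, so assume that it is one. The entry on the right side is then $y_r^{|\theta|-1}$ times
\begin{equation}\label{eq:corners}
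\sum_u\bigl(d(u)-r\bigr)-\sum_v\bigl(d(v)-r-1\bigr).
\end{equation}
Here $u$ runs over the southeast corners and $v$ over the northwest corners whose removal from $\theta$ leaves a horizontal strip. (Corners $v$ with $d(v)=r+1$ may be included because they contribute $0$.) We must show that \eqref{eq:corners} is $|\theta|$ if $\theta$ is a horizontal strip and $0$ otherwise; see Figure~\ref{fig:cases}.

If $\theta$ is a horizontal strip, then the cells $u$ are the right ends of its rows and the cells $v$ are the left ends. A row with ends $v$ and $u$ contributes $d(u)-d(v)+1$, which is its length. The total is $|\theta|$.

Otherwise $\theta$ has a cell $v_0$ directly above a cell $u_0$. One of these two must be removed, so the only possible terms are $u=u_0$ and $v=v_0$. If $\theta$ has another vertically adjacent pair of cells, then neither term occurs. If it has no other such pair, then both occur, since a cell of $\theta$ to the right of $u_0$ or to the left of $v_0$ would force a $2\times2$ square in $\theta$. The two terms cancel because $d(v_0)=d(u_0)+1$.
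\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.6]
\foreach \i/\j/\e in {1/4/7,1/5/8,1/6/9,2/2/4,2/3/5}
{\draw (\j-1,-\i) rectangle (\j,1-\i); \node at (\j-.5,.5-\i) {$\e$};}
\begin{scope}[shift={(9,0)}]
\fill[gray!30] (3,-2) rectangle (4,0);
\foreach \i/\j/\e in {1/4/7,1/5/8,1/6/9,2/2/4,2/3/5,2/4/6}
{\draw (\j-1,-\i) rectangle (\j,1-\i); \node at (\j-.5,.5-\i) {$\e$};}
\end{scope}
\end{tikzpicture}
\caption{The values of $d$ on the shapes $(6,3)/(3,1)$ and $(6,4)/(3,1)$ for $n=4$. With $r=0$, the expression \eqref{eq:corners} is $(9+5)-(6+3)=5$ on the left. On the right only the shaded cells contribute, and it is $6-6=0$.}
\label{fig:cases}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nabla=\partial/\partial y_0+\dots+\partial/\partial y_{N-1}$. By \eqref{eq:S}, the product rule, and Lemma~\ref{lem:key},
\[
\nabla S(\vec y)=\sum_{r=0}^{N-1}H_0\cdots H_{r-1}\,(D_rH_r-H_rD_{r+1})\,H_{r+1}\cdots H_{N-1}.
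\]
The sum telescopes, and $D_N=0$, so
\begin{equation}\label{eq:nabla}
\nabla S(\vec y)=D_0S(\vec y)-S(\vec y)D_N=D_0S(\vec y).
\end{equation}
Since $D_0$ is a constant matrix, $\nabla^kS(\vec y)=D_0^kS(\vec y)$ for all $k$. Taylor's formula for polynomials now gives
\begin{equation}\label{eq:taylor}
S(t+\vec y)=\sum_{k\ge0}\frac{t^k}{k!}\nabla^kS(\vec y)=e^{tD_0}S(\vec y),
\end{equation}
where the exponential is a finite sum because $D_0$ is nilpotent.

At $\vec y=(0,0,\dots)$ the matrix $S(\vec y)$ is the identity, so \eqref{eq:taylor} shows that $S(t\vec 1)=e^{tD_0}$. By Lemma~\ref{lem:L},
\begin{equation}\label{eq:exp}
L(\vec x)=e^{|\vec x|D_0}
\end{equation}
whenever $\vec x=(x_0,\dots,x_{m-1},0,0,\dots)$. As each monomial involves only finitely many variables, \eqref{eq:exp} holds in general. Thus \eqref{eq:taylor} with $t=|\vec x|$ is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
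Let $k=|\lm|$. Set $x_0=\dots=x_{m-1}=1$ and all other $x_i=0$ in \eqref{eq:exp}. The required number is then the $(\lambda,\mu)$-entry of $m^kD_0^k/k!$. There are $|\SYT(\lm)|$ ways to pass from $\lambda$ to $\mu$ through partitions by removing one cell at a time, and each contributes $\prod_{u\in\lm}d(u)$ to this entry of $D_0^k$.
\end{proof}

\section{Final remarks}\label{sec:final}

We close by locating the steps of the proof in the literature. Nothing in this section was used above.

Billey, Jockusch, and Stanley \cite{BJS} identified the Schubert polynomials of $321$-avoiding permutations with flagged skew Schur polynomials, and $S^n_\lm(\vec y)$ is a polynomial of this kind. Under this identification \eqref{eq:S} corresponds to the product formula of Fomin and Stanley \cite{FS} in the nilCoxeter algebra, and $S(t\vec 1)=e^{tD_0}$ to the exponential formula in their proof of Macdonald's identity. Likewise \eqref{eq:nabla} corresponds to the derivative formula for Schubert polynomials in \cite{HPSW}. One could therefore reach \eqref{eq:nabla} by way of divided differences and the combinatorial formula for Schubert polynomials. Lemma~\ref{lem:key} replaces both. The matrix $D_0$ is also familiar as one of Kerov's operators on partitions; see \cite{Okounkov}.

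If the conditions $d(u)>r$ are deleted from Definition~\ref{def:HD}, then Lemma~\ref{lem:key} remains true with the same proof, and the entries of $H_0\cdots H_{k-1}$ become the skew Schur polynomials $s_\theta=s_\theta(y_0,\dots,y_{k-1})$. Both ends of the telescoping sum now survive, and we obtain
\[
\sum_{r=0}^{k-1}\frac{\partial s_\theta}{\partial y_r}
=\sum_u\bigl(n+c(u)\bigr)s_{\theta\setminus\{u\}}-\sum_v\bigl(n+c(v)-k\bigr)s_{\theta\setminus\{v\}},
\]
where $u$ and $v$ run over all southeast and all northwest corners of $\theta$, respectively. This is the main result of \cite{GKMK}, where it is derived from the Jacobi--Trudi identity. Thus the role of the bound $T(u)<n+c(u)$ in Theorem~\ref{thm:main} is to remove the second sum.

Corteel and Kim \cite[Section~6]{CK} asked for the number of bounded lecture hall tableaux of a shifted shape. The proof above suggests a local version of their question.

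\begin{problem}
Is there an analogue of Lemma~\ref{lem:key} for shifted shapes that enumerates these tableaux?
\end{problem}

\end{document}
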